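\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Holomorphic extension on coverings]{A short proof of the extension theorem for algebras of holomorphic functions on coverings of Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Brudnyi and Kinzebulatov on holomorphic extension from complex submanifolds within algebras of functions on coverings of Stein manifolds, such as the algebras of almost periodic and of fibrewise bounded holomorphic functions. The original proof rests on a Cartan-type theorem B for the fibrewise compactification of the covering. Ours uses no sheaf theory on that space: we solve a scalar $\bar\partial$-equation, apply Michael's selection theorem, and sum a Poincar\'e series.
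\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H.~Cartan, every holomorphic function on a closed complex submanifold of a Stein manifold extends holomorphically to the whole manifold. The theorem does not say whether the extension can inherit boundedness or almost periodicity from the data. For coverings of Stein manifolds this question was answered by Brudnyi and Kinzebulatov \cite{BK1,BK2} in the following framework.

Let $p:X\to X_0$ be a regular covering of a connected complex manifold of dimension $n\ge1$, with deck transformation group $G$. Let $\mathfrak a\subset\ell_\infty(G)$ be a closed unital self-adjoint subalgebra preserved by the right translations $(R_gu)(g'):=u(g'g)$.

\begin{definition}
The algebra $\mathcal O_{\mathfrak a}(X)$ of \emph{holomorphic $\mathfrak a$-functions} consists of those $F\in\mathcal O(X)$ that are bounded over each compact subset of $X_0$ and whose orbit functions $g\mapsto F(gx)$, $x\in X$, all lie in $\mathfrak a$.
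\end{definition}

\begin{example}
(1) For $\mathfrak a=\ell_\infty(G)$ one obtains all fibrewise bounded holomorphic functions on $X$.

(2) Let $X\subset\mathbb C^n$ be a convex tube domain, $p(z)=(e^{iz_1},\dots,e^{iz_n})$, and $\mathfrak a$ the algebra of almost periodic functions on $G\cong\mathbb Z^n$. Then $\mathcal O_{\mathfrak a}(X)$ is Bohr's algebra of holomorphic almost periodic functions, see \cite{BK2}.
\end{example}

The extension theorem of \cite{BK2} (Theorem \ref{main} below) says that if $X_0$ is Stein, then Cartan's theorem holds within $\mathcal O_{\mathfrak a}(X)$. It is proved there by showing that the ideal sheaf of the submanifold is coherent on a fibrewise compactification of $X$, and then applying the Cartan-type theorem B of \cite{BK1}. That theorem is in turn proved by pasting free resolutions, first along the fibres and then over the base, with the help of constructions of Lempert and of Leiterer's theory of Banach coherent sheaves \cite{Lt}.

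The proof in the present paper is independent of the results of \cite{BK1,BK2}, and uses neither resolutions nor Banach bundles. We regard the problem as a $G$-invariant family of ordinary extension problems on $X$, indexed by a compact space. Multiplying the data by a holomorphic function that is square summable along the fibres destroys the invariance, but it makes continuity in the parameter easy to achieve. A Poincar\'e series then restores the invariance. The classical theorems that we use are stated in Section \ref{prelim}, and the origins of the method are discussed in Section \ref{comments}.

We need one more definition. Lift to $X$ a Hermitian metric from $X_0$. The algebra $C_{\mathfrak a}(X)$ of \emph{continuous $\mathfrak a$-functions} consists of the functions that are bounded and uniformly continuous over each compact subset of $X_0$ and whose orbit functions lie in $\mathfrak a$.

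\tableofcontents

\section{Holomorphic extension within $\mathcal O_{\mathfrak a}(X)$}

\subsection{}\label{compsect}
Let $M_{\mathfrak a}$ be the maximal ideal space of $\mathfrak a$, and let $j(g)\in M_{\mathfrak a}$ be evaluation at $g\in G$. By the Gelfand--Naimark theorem, $j(G)$ is dense in $M_{\mathfrak a}$ and $\mathfrak a=j^*C(M_{\mathfrak a})$. The group $G$ acts on $M_{\mathfrak a}$ by $g\omega:=\omega\circ R_{g^{-1}}$, so that $g\,j(g')=j(g'g^{-1})$. The \emph{fibrewise compactification} of $X$ is the associated bundle
\[
c_{\mathfrak a}X:=(X\times M_{\mathfrak a})/G,\qquad g(x,\omega):=(gx,g\omega).
\]
Let $\pi:X\times M_{\mathfrak a}\to c_{\mathfrak a}X$ be the quotient map and put $\iota(x):=\pi(x,j(e))$, where $e$ is the unit of $G$. Then
\begin{equation}\label{iota}
\pi(x,j(g))=\iota(gx),\qquad x\in X,\quad g\in G.
\end{equation}

\subsection{}
The next two definitions are those of \cite{BK2}. We omit the trivial case of codimension $0$, in which $Z$ is either $X$ or empty.

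\begin{definition}\label{asub}
A closed set $Z\subset X$ is a \emph{complex $\mathfrak a$-submanifold} of codimension $k$, $1\le k\le n$, if $c_{\mathfrak a}X$ is covered by open sets $U$ with the following property. The set $V:=\iota^{-1}(U)$ lies over a compact subset of a coordinate chart of $X_0$, and either $Z\cap V=\varnothing$, or there is $h_U\in C(U,\mathbb C^k)$ such that $h:=h_U\circ\iota$ is holomorphic on $V$ and
\begin{itemize}
\item[(1)] $Z\cap V=\{h=0\}$;
\item[(2)] in the coordinates lifted from the chart, the largest modulus of a $k\times k$ minor of the Jacobian matrix of $h$ has a positive lower bound on $Z\cap V$.
\end{itemize}
\end{definition}

\begin{definition}
For such $Z$ we set $\mathcal O_{\mathfrak a}(Z):=\mathcal O(Z)\cap C_{\mathfrak a}(X)|_Z$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.10]{BK2}}]\label{main}
If $X_0$ is Stein and $Z\subset X$ is a complex $\mathfrak a$-submanifold, then every function in $\mathcal O_{\mathfrak a}(Z)$ is the restriction of a function in $\mathcal O_{\mathfrak a}(X)$.
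\end{theorem}

\subsection{}
We derive Theorem \ref{main} from a statement in which the algebra no longer appears. Let $K$ be any compact Hausdorff space on which $G$ acts by homeomorphisms, and let $G$ act diagonally on $X\times K$. For a set $W\subset X\times K$ and a function $f$ on $W$, we denote their \emph{slices} by
\[
W_\omega:=\{x\in X:(x,\omega)\in W\},\qquad f_\omega:=f(\cdot,\omega).
\]
A function on an open set $W$ is called \emph{holomorphic} if it is continuous and all its slices are holomorphic.

\begin{definition}\label{sub}
A closed set $Y\subset X\times K$ is a \emph{complex submanifold} of codimension $k$, $1\le k\le n$, if near each of its points it is the zero set of a holomorphic map to $\mathbb C^k$ whose differential in $x$ has rank $k$ at that point. A function $f$ on $Y$ is \emph{holomorphic} if it is continuous and $f_\omega\in\mathcal O(Y_\omega)$ for all $\omega$.
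\end{definition}

\begin{theorem}\label{general}
Let $X_0$ be Stein and let $Y\subset X\times K$ be a $G$-invariant complex submanifold. Then every $G$-invariant holomorphic function $f$ on $Y$ extends to a $G$-invariant holomorphic function on $X\times K$.
\end{theorem}

Theorems \ref{general} and \ref{main} are proved in Section \ref{thmsect}.

\subsection{}
For a closed complex submanifold $S\subset X$, let $\mathcal H(S)$ be the space of $v\in\mathcal O(S)$ such that
\[
\|v\|_B^2:=\sum_{g\in G}\ \sup_{S\cap gB}|v|^2<\infty\qquad\text{for every compact }B\subset X.
\]
Here the supremum over the empty set is $0$. These seminorms increase with $B$ and make $\mathcal H(X)$ a Fr\'echet space, in which convergence implies locally uniform convergence.

The proof of Theorem \ref{general} consists of the following three steps, stated under the hypotheses of that theorem.

\begin{proposition}[Uniform extension from slices]\label{slices}
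For every compact $B\subset X$ there are a compact $B'\subset X$ and a constant $C$ such that, for all $\omega\in K$, each $v\in\mathcal H(Y_\omega)$ with $\|v\|_{B'}\le1$ has an extension $F\in\mathcal H(X)$ with $\|F\|_B\le C$.
\end{proposition}

In particular, by scaling, every function in $\mathcal H(Y_\omega)$ extends to one in $\mathcal H(X)$.

\begin{proposition}[Continuous choice]\label{choice}
For every $a\in\mathcal H(X)$ there is a continuous map $K\to\mathcal H(X)$, $\omega\mapsto F^a_\omega$, such that $F^a_\omega=af_\omega$ on $Y_\omega$ for all $\omega$.
\end{proposition}

\begin{proposition}[Holomorphic partition of unity]\label{unity}
There are $a_0,\dots,a_n\in\mathcal H(X)$ and $b_0,\dots,b_n\in\mathcal O(X_0)$ such that
\[
\sum_{l=0}^n b_l(p(x))\sum_{g\in G}a_l(gx)^3=1,\qquad x\in X.
\]
\end{proposition}

Proposition \ref{slices} is proved in Section \ref{slicesect}, and the other two are deduced from it in Section \ref{choicesect}. The extension of $f$ will be
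\begin{equation}\label{formula}
F(x,\omega):=\sum_{l=0}^n b_l(p(x))\sum_{g\in G}a_l(gx)^2\,F^{a_l}_{g\omega}(gx).
\end{equation}

\section{Comments}\label{comments}

\subsection{Earlier work}
The compactification $c_{\mathfrak a}X$, the passage from $Z$ to its closure, and the local straightening of submanifolds come from \cite{BK1,BK2}. What we need of them is proved in subsections \ref{charts} and \ref{reduction}.

Correcting a smooth extension by a solution of a $\bar\partial$-equation with a singular weight is the standard method of H\"ormander, Bombieri and Skoda. Our weight is a parametric version of the one constructed by Demailly \cite[\S1]{Dem}. On coverings of projective manifolds, $L^2$ methods were used for extension problems by L\'arusson \cite{La}. The use of Michael's theorem to choose holomorphic extensions continuously goes back to Rudin, see \cite[\S4]{AKM}. Projecting onto invariant functions by a normalized Poincar\'e series is the device of Earle and Marden \cite{EM}, who were following Forelli \cite{Fo}. On laminations by Riemann surfaces, transversally continuous Poincar\'e series appear in work of Deroin \cite{Der}, and Forn\ae ss and Wold \cite{FW} obtain transversally continuous solutions of the $\bar\partial$-equation by solving on the universal coverings of the leaves and descending.

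Our contribution is the way these tools are combined. In the space $\mathcal H(X)$, a uniform bound on the slices is all that Michael's theorem requires, so the dependence of solutions of the $\bar\partial$-equation on the parameter never has to be studied.

\subsection{Scope}
In \cite{BK2} Theorem \ref{main} is deduced from an extension theorem for complex submanifolds of $c_{\mathfrak a}X$. Pulled back by $\pi$, that theorem is the case of Theorem \ref{general} in which $K$ is the closure of $j(G)$ in $M_{\mathfrak a}$, so it is proved here as well. We do not assume that $G$ is finitely generated, that $K$ is metrizable, or that the submanifold has global equations. We do not reprove theorems A and B for general coherent sheaves on $c_{\mathfrak a}X$.

\section{Proofs: Preliminaries}\label{prelim}

\subsection{Classical results}
A function is \emph{quasi-plurisubharmonic} if it is locally the sum of a plurisubharmonic function and a smooth one. The first result is the H\"ormander--Demailly estimate \cite[\S5]{Dem}, applied to $(n,1)$-forms with values in the anticanonical bundle.

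\begin{theorem}\label{hormander}
Let $(X,\gamma)$ be a complete K\"ahler manifold, and let $\varphi$ be a quasi-plurisubharmonic function with $i\partial\bar\partial\varphi+\Ric(\gamma)\ge\gamma$ in the sense of currents. If $\alpha$ is a smooth $\bar\partial$-closed $(0,1)$-form and $\int_X|\alpha|^2e^{-\varphi}dV<\infty$, then there is $u\in L^2_{\rm loc}(X)$ with
\[
\bar\partial u=\alpha,\qquad \int_X|u|^2e^{-\varphi}dV\le\int_X|\alpha|^2e^{-\varphi}dV.
\]
\end{theorem}

From now on $X_0$ is Stein and $\gamma$ is the lift to $X$ of a complete K\"ahler metric on $X_0$. Thus $\gamma$ is complete and $G$-invariant.

\begin{theorem}[Michael \cite{M1,M2}]\label{michael}
Let $K$ be a compact Hausdorff space and let $\Sigma(\omega)$, $\omega\in K$, be nonempty closed convex subsets of a Fr\'echet space $E$. Suppose that $\{\omega:\Sigma(\omega)\cap O\ne\varnothing\}$ is open for every open $O\subset E$. Then there is a continuous map $\sigma:K\to E$ with $\sigma(\omega)\in\Sigma(\omega)$ for all $\omega$.
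\end{theorem}

\begin{theorem}[{Cartan, see \cite[Ch.~VIII]{GR}}]\label{bezout}
If finitely many holomorphic functions on a Stein manifold have no common zero, then they generate the unit ideal.
\end{theorem}

\subsection{Adapted charts}\label{charts}
If a function on an open subset of $X\times K$ is continuous, then its slices depend continuously on $\omega$ in the sense of locally uniform convergence. Hence it is holomorphic as soon as its slices are holomorphic for a dense set of $\omega$. In that case all its derivatives in $x$ are jointly continuous, by the Cauchy formula.

Let $h$ be a holomorphic map to $\mathbb C^k$ defined near $y\in X\times K$, with $h(y)=0$ and with differential in $x$ of rank $k$ at $y$. Adjoin to $h$ suitable $n-k$ local coordinates of $X$ vanishing at $y$, and multiply the result by a large constant. We obtain a holomorphic map $z=(z',z'')$ to $\mathbb C^k\times\mathbb C^{n-k}$, where $z'$ is a multiple of $h$. By the inverse function theorem with a continuous parameter (that is, by the contraction principle), $(x,\omega)\mapsto(z(x,\omega),\omega)$ is a homeomorphism
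\begin{equation}\label{chart}
W\to\mathbb D^n\times L
\end{equation}
which is biholomorphic on each slice. Here $\mathbb D$ is the unit disc, $L\subset K$ is open, and $W$ is an open neighbourhood of $y$ that can be taken as small as we wish. We call $(W,z)$ an \emph{adapted chart} for $Y$ if $Y\cap W=\{z'=0\}$.

\section{Proof of Proposition \ref{slices}}\label{slicesect}

We first construct a weight and smooth extensions.

\begin{lemma}\label{weight}
There are a $G$-invariant continuous function $s\ge0$ on $X\times K$ and, for each $\omega\in K$ and $v\in\mathcal H(Y_\omega)$, an extension $\tilde v\in C^\infty(X)$ of $v$, with the following properties.
\begin{itemize}
\item[(a)] The function $\log s_\omega$ is quasi-plurisubharmonic, and $s_\omega^{-k}$ is not integrable near any point of $Y_\omega$.
\item[(b)] For each compact $B\subset X$ there are a compact $B'\subset X$ and a constant $C$, both independent of $\omega$ and $v$, such that $i\partial\bar\partial\log s_\omega\ge-C\gamma$ near $GB$ and
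\begin{equation}\label{est}
\int_{GB}\bigl(|\tilde v|^2+|\bar\partial\tilde v|^2s_\omega^{-k}\bigr)\,dV\le C\|v\|_{B'}^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Choose compact sets $E_m\subset X$ with open neighbourhoods $V_m\Subset X$ such that the sets $p(E_m)$ cover $X_0$ and the family $\{p(V_m)\}$ is locally finite. Cover each $E_m\times K$ by finitely many sets $\{\xi(x)\eta(\omega)>0\}$, where $\xi\in C_c^\infty(X)$ and $\eta\in C(K)$ are nonnegative, and $\xi\eta$ is supported in an open subset of $V_m\times K$ that is either an adapted chart or disjoint from $Y$. Take all $G$-translates of these open sets, coordinates and functions, and divide the functions by their sum. This gives a $G$-invariant locally finite family of relatively compact open sets $W_\nu$ and a subordinate partition of unity $\{\chi_\nu\}$, permuted by $G$, whose derivatives in $x$ are all jointly continuous.

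If $W_\nu$ is an adapted chart with coordinates $(z'_\nu,z''_\nu)$, put $s_\nu:=|z'_\nu|^2$ and define $v_\nu$ on $(W_\nu)_\omega$ by $v_\nu(z'_\nu,z''_\nu):=v(0,z''_\nu)$. If $W_\nu$ is disjoint from $Y$, put $s_\nu:=1$ and $v_\nu:=0$. Set
\[
s:=\sum_\nu\chi_\nu s_\nu,\qquad \tilde v:=\sum_\nu\chi_\nu(\cdot,\omega)\,v_\nu .
\]
Then $s$ is invariant, its zero set is $Y$, and $\tilde v$ is a smooth extension of $v$.

Given $B$, choose $B'$ so that $B'\times K$ contains every $W_\nu$ that meets $B\times K$, and put $M:=\sup_{Y_\omega\cap B'}|v|$. Fix $y\in B\times K$. We make estimates near $y$, with constants independent of $\omega$ and $v$. Only the finitely many indices $\nu$ with $y\in\supp\chi_\nu$ contribute near $y$. We consider only these, and note that $|v_\nu|\le M$ for them.

If $y\notin Y$, then $s$ is bounded away from $0$ near $y$. Hence $i\partial\bar\partial\log s_\omega\ge-C\gamma$ there, and the integrand in \eqref{est} is at most $CM^2$.

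If $y\in Y$, then all our $W_\nu$ are adapted charts. Take an adapted chart $(W,z)$ around $y$ contained in their intersection. Since $z'_\nu$ vanishes on $\{z'=0\}$, we have
\[
z'_\nu=A_\nu z',\qquad A_\nu(z,\omega):=\int_0^1\frac{\partial z'_\nu}{\partial z'}(tz',z'',\omega)\,dt .
\]
The holomorphic $k\times k$ matrices $A_\nu$ are invertible at $y$, because $z'_\nu$ has rank $k$ there. Therefore
\[
s=\langle Pz',z'\rangle,\qquad P:=\sum_\nu\chi_\nu A_\nu^*A_\nu ,
\]
with $P$ positive definite near $y$. In particular, $s$ is comparable to $|z'|^2$ near $y$, which gives the non-integrability in (a).

Regard $z'$ as a holomorphic section of the trivial bundle of rank $k$ with Hermitian metric $P$, and let $\Theta_P$ be its curvature on a slice. Off $Y_\omega$, the standard inequality for the norm of a holomorphic section gives
\[
i\partial\bar\partial\log s_\omega\ge-\frac{\langle i\Theta_Pz',z'\rangle_P}{|z'|_P^2}\ge-C\gamma .
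\]
The last bound is uniform near $y$, since $\Theta_P$ involves only $P^{-1}$ and the derivatives of $P$ in $x$ of order at most two. Thus for a large constant $C'$ the function $\log s_\omega+C'|z|^2$ is plurisubharmonic off $Y_\omega$, and it tends to $-\infty$ on $Y_\omega$. So it is plurisubharmonic across $Y_\omega$. This proves (a) and, after increasing $C$, the inequality $i\partial\bar\partial\log s_\omega\ge-C\gamma$ in the sense of currents near $y$.

Next, fix one of our indices $\mu$. Each $v_\nu-v_\mu$ is holomorphic on $W_\omega\cong\mathbb D^n$, is bounded by $2M$, and vanishes on $\{z'=0\}$. By the Schwarz lemma, $|v_\nu-v_\mu|\le2M|z'|$. Since
\[
\bar\partial\tilde v=\sum_\nu(v_\nu-v_\mu)\,\bar\partial\chi_\nu ,
\]
the integrand in \eqref{est} is at most $CM^2|z'|^{2-2k}$ near $y$. The function $|z'|^{2-2k}$ is integrable on $\mathbb D^n$, and near $y$ the measure $dV$ is uniformly comparable to Lebesgue measure in $z$.

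Finitely many such neighbourhoods cover $B\times K$. Hence $i\partial\bar\partial\log s_\omega\ge-C\gamma$ near $B$, and
\[
\int_{B}\bigl(|\tilde v|^2+|\bar\partial\tilde v|^2s_\omega^{-k}\bigr)\,dV\le C\sup_{Y_\omega\cap B'}|v|^2
\]
for all $\omega$ and $v$. The construction commutes with $G$, so the same inequalities hold, with the same $C$, for $gB$ and $gB'$ in place of $B$ and $B'$. Summing the second one over $g\in G$ completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{slices}]
Let $\tau\ge0$ be the pullback to $X$ of a smooth strictly plurisubharmonic exhaustion function of $X_0$. By Lemma \ref{weight}(b), after composing $\tau$ with a rapidly increasing convex function we may assume that
\begin{equation}\label{curv}
i\partial\bar\partial(\tau+k\log s_\omega)+\Ric(\gamma)\ge\gamma\qquad\text{for all }\omega\in K.
\end{equation}
Each set $D_r:=\{\tau\le r\}$ is the $G$-orbit of a compact set. If $Q\subset\{\tau<r\}$ is compact, then
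\begin{equation}\label{mean}
\|F\|_Q^2\le C_{Q,r}\int_{D_r}|F|^2dV,\qquad F\in\mathcal O(X).
\end{equation}
Indeed, let $Q^+\subset D_r$ be a compact neighbourhood of $Q$. The mean value inequality gives $\sup_{gQ}|F|^2\le C\int_{gQ^+}|F|^2dV$ with $C$ independent of $g$, and the sets $gQ^+$ have bounded overlap.

Given $B$, choose $t$ with $B\subset\{\tau<t\}$. Let $B'$ and $C_1$ be the compact set and the constant that \eqref{est} provides for the integral over $D_{t+1}$. Let $v\in\mathcal H(Y_\omega)$ satisfy $\|v\|_{B'}\le1$. By \eqref{est}, the function $|\bar\partial\tilde v|^2s_\omega^{-k}$ is integrable over every $D_r$. So there is a smooth convex nondecreasing function $\kappa$, depending on $v$, that vanishes on $(-\infty,t]$ and grows so fast that
\[
\int_{X\setminus D_{t+1}}|\bar\partial\tilde v|^2s_\omega^{-k}e^{-\kappa(\tau)}dV\le1 .
\]
Put $\varphi:=\tau+\kappa(\tau)+k\log s_\omega$. By \eqref{curv} and Theorem \ref{hormander} there is $u$ with
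\[
\bar\partial u=\bar\partial\tilde v,\qquad\int_X|u|^2e^{-\varphi}dV\le C_1+1 .
\]
Then $F:=\tilde v-u$ is holomorphic. Hence $u$ is continuous, and it vanishes on $Y_\omega$ by Lemma \ref{weight}(a). Thus $F$ extends $v$.

Being continuous and invariant, $s$ is bounded on each $D_r\times K$. So $e^\varphi$ is bounded on each $D_r$. Together with \eqref{est} this shows that $F\in L^2(D_r)$ for all $r$, and $F\in\mathcal H(X)$ by \eqref{mean}. On $D_t$ we have $e^\varphi=e^\tau s_\omega^k$, which is bounded independently of $v$ and $\omega$. Hence $\int_{D_t}|F|^2dV$ is bounded independently of $v$ and $\omega$, and by \eqref{mean} so is $\|F\|_B$.
\end{proof}

\section{Proofs of Propositions \ref{choice} and \ref{unity}}\label{choicesect}

\subsection{Proof of Proposition \ref{choice}}
Since $f$ is continuous and invariant, it is bounded on $Y\cap(GB\times K)$ for every compact $B\subset X$. Hence $af_\omega\in\mathcal H(Y_\omega)$, and by Proposition \ref{slices} the closed affine subspaces
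\[
\Sigma(\omega):=\{F\in\mathcal H(X):F=af_\omega\text{ on }Y_\omega\}
\]
are nonempty. We verify the remaining hypothesis of Theorem \ref{michael}. Let $F\in\Sigma(\omega_0)$, let $B\subset X$ be compact, and let $\varepsilon>0$. Take $B'$ and $C$ from Proposition \ref{slices}. We claim that
\begin{equation}\label{small}
\bigl\|(af_\omega-F)|_{Y_\omega}\bigr\|_{B'}^2=\sum_{g\in G}\ \sup_{Y_\omega\cap gB'}|af_\omega-F|^2\longrightarrow0\qquad\text{as }\omega\to\omega_0 .
\end{equation}
The terms have the summable majorant $\mathrm{const}\cdot\sup_{gB'}(|a|^2+|F|^2)$, which does not depend on $\omega$. So it is enough to treat one term. For $\delta>0$, the set of points of $Y\cap(gB'\times K)$ at which $|af-F|\ge\delta$ is compact. Its projection to $K$ is therefore closed, and it does not contain $\omega_0$. This proves \eqref{small}.

By \eqref{small} and Proposition \ref{slices}, for all $\omega$ near $\omega_0$ the function $(af_\omega-F)|_{Y_\omega}$ has an extension $F'\in\mathcal H(X)$ with $\|F'\|_B\le C\varepsilon$. Then $F+F'\in\Sigma(\omega)$. So each neighbourhood of $F$ meets $\Sigma(\omega)$ for all $\omega$ near $\omega_0$, and Theorem \ref{michael} gives the required map. \qed

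\subsection{Proof of Proposition \ref{unity}}
For $a\in\mathcal H(X)$ the series $\sum_ga(gx)^3$ converges absolutely and locally uniformly. Its sum is invariant, so it equals $c_a(p(x))$ for some $c_a\in\mathcal O(X_0)$.

Fix $x\in X$. Apply Proposition \ref{slices} with $K$ a single point and with the orbit $Gx$, of codimension $n$, as the submanifold. We get $a_x\in\mathcal H(X)$ that equals $1$ at $x$ and vanishes on the rest of $Gx$. For any $a\in\mathcal H(X)$, the value $c_{a+\lambda a_x}(p(x))$ is a monic cubic polynomial in $\lambda\in\mathbb C$. Hence the open set $\{a:c_a(p(x))\ne0\}$ is dense in $\mathcal H(X)$. By Baire's theorem, for any countable subset of $X_0$ there is $a$ such that $c_a$ has no zero in that subset.

Put $N_0:=X_0$. Given the analytic set $N_l$, pick a point in each of its irreducible components, choose $a_l$ so that $c_{a_l}$ is nonzero at all these points, and put $N_{l+1}:=N_l\cap\{c_{a_l}=0\}$. Then $\dim N_l\le n-l$, so $N_{n+1}=\varnothing$. By Theorem \ref{bezout} there are $b_0,\dots,b_n\in\mathcal O(X_0)$ with $\sum_lb_lc_{a_l}=1$. \qed

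\section{Proofs of Theorems \ref{general} and \ref{main}}\label{thmsect}

\subsection{Proof of Theorem \ref{general}}
Define $F$ by \eqref{formula}. If $B\subset X$ is compact and $a\in\mathcal H(X)$, then on $B\times K$
\[
\bigl|a(gx)^2F^a_{g\omega}(gx)\bigr|\le\sup_{gB}|a|^2\cdot\max_{\eta\in K}\|F^a_\eta\|_B ,
\]
and the right-hand side is summable over $g$. Each term of \eqref{formula} is holomorphic on $X\times K$, hence so is $F$. Replacing $(x,\omega)$ by a translate permutes the terms, so $F$ is invariant. Finally, if $(x,\omega)\in Y$, then $(gx,g\omega)\in Y$ and
\[
F^{a_l}_{g\omega}(gx)=a_l(gx)f(gx,g\omega)=a_l(gx)f(x,\omega).
\]
So $F(x,\omega)=f(x,\omega)$ by Proposition \ref{unity}. \qed

\subsection{Proof of Theorem \ref{main}}\label{reduction}
Take $K:=M_{\mathfrak a}$ with the action of subsection \ref{compsect}. Let $f\in\mathcal O_{\mathfrak a}(Z)$ be the restriction of $\Phi\in C_{\mathfrak a}(X)$. Since $G$ acts by isometries, the uniform continuity of $\Phi$ implies that its orbit function $\Phi_x\in\mathfrak a$, $\Phi_x(g):=\Phi(gx)$, depends continuously on $x$ in norm. Therefore $\hat\Phi(x,\omega):=\omega(\Phi_x)$ is continuous on $X\times K$. It satisfies $\hat\Phi(x,j(g))=\Phi(gx)$, so it is invariant on the dense set $X\times j(G)$, and hence everywhere.

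Let $Y$ be the closure in $X\times K$ of the invariant set
\[
Z^\sharp:=\{(x,j(g)):g\in G,\ gx\in Z\}.
\]
We check that $Y$ is a complex submanifold and that $\hat\Phi|_Y$ is holomorphic.

Let $y\in Y$, and take a set $U\ni\pi(y)$ from Definition \ref{asub}. The open set $\pi^{-1}(U)$ meets $Z^\sharp$, so $Z\cap V\ne\varnothing$ by \eqref{iota}, and the maps $h_U$, $h$ are defined. Put $\hat h:=h_U\circ\pi$. By \eqref{iota}, $\hat h(x,j(g))=h(gx)$. As $j(G)$ is dense, $\hat h$ is holomorphic (see subsection \ref{charts}). By conditions (1), (2) of Definition \ref{asub} and the continuity of $\hat h$ and its derivatives, $\hat h$ vanishes on $Y\cap\pi^{-1}(U)$ and has rank $k$ there.

Form the chart \eqref{chart} from $\hat h$ at $y$. Then $Y\cap W\subset\{z'=0\}$. Conversely, the points with $\omega\in j(G)$ are dense in $\{z'=0\}\cong\mathbb D^{n-k}\times L$, and they belong to $Z^\sharp$ by condition (1). Hence $Y\cap W=\{z'=0\}$, and $Y$ is a complex submanifold. On the slice of $Y\cap W$ over $\omega=j(g)$ the function $\hat\Phi$ equals $f(gx)$, so it is holomorphic in $z''$. By density the same holds for all $\omega\in L$.

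Theorem \ref{general} now gives an invariant holomorphic function $\hat F$ on $X\times K$ that equals $\hat\Phi$ on $Y$. Put $F:=\hat F(\cdot,j(e))\in\mathcal O(X)$. Then $F|_Z=f$, and by invariance
\[
F(gx)=\hat F(x,j(g)),\qquad x\in X,\quad g\in G.
\]
Thus the orbit functions of $F$ lie in $j^*C(K)=\mathfrak a$, and $\sup_{GB}|F|\le\max_{B\times K}|\hat F|$ for every compact $B\subset X$. Hence $F\in\mathcal O_{\mathfrak a}(X)$. \qed

\end{document}
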